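\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Pair}{\textsc{Pair}}
\newcommand{\Test}{\textsc{Test}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}

\title{A Short Proof of the Equivalence of PQ and TDS Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two models of learning with distribution shift allow the learner to abstain. A TDS learner may reject the whole test distribution, while a PQ learner must decide one point at a time. Klivans, Patel, Stavropoulos and Vasilyan recently proved that the two are equivalent in the distribution-free setting, by boosting with branching programs. We give a short, self-contained proof of their theorem. Our reduction maintains a single weight function, updates it multiplicatively, and abstains on points of large weight. It estimates no probabilities and invokes no boosting theorem. Its output is deterministic, and the same algorithm handles the agnostic case.
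\end{abstract}

\section{Introduction}

In \emph{domain adaptation} \cite{BBCKPV10}, a learner sees labeled examples from a training distribution $P$ and unlabeled examples from a test distribution $Q$, and is judged by its error on $Q$. When $P$ and $Q$ are unrelated, no learner can always succeed, so it is natural to let the learner abstain.

Goldwasser, Kalai, Kalai and Montasser \cite{GKKM20} introduced \emph{PQ learning}. Here the learner may abstain on individual points, provided that it rarely abstains under $P$ and rarely gives a wrong answer under $Q$. Klivans, Stavropoulos and Vasilyan \cite{KSV24} introduced \emph{testable learning with distribution shift} (TDS learning). Here the learner may reject $Q$ altogether, provided that it accepts when $Q=P$ and is accurate whenever it accepts.

A PQ learner easily gives a TDS learner: accept if it abstains on few test points. Klivans, Patel, Stavropoulos and Vasilyan \cite{KPSV26} proved the converse for distribution-free learners. Together with the work of Kalai and Kanade \cite{KK21}, this gave the first hardness results for distribution-free TDS learning of classes such as halfspaces.

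\subsection{Our Main Result}

We give a new proof of the main theorem of \cite{KPSV26}: a TDS learner with error $\eps$ yields, in a black-box way and with polynomial overhead, a PQ learner with error and rejection rate $O(\eps)$ (Theorem~\ref{thm:main}).

To our knowledge, theirs is the only earlier proof. It grows a randomized branching program. At each node it estimates several probabilities, simulates conditional distributions by rejection sampling, searches for a good distinguisher, and rebalances that distinguisher. The analysis treats three kinds of leaves and relies on the martingale boosting theorem of Long and Servedio \cite{LS05}.

Our proof needs none of these steps. It consists of three short lemmas and a vote, and uses only the inequalities of Markov and Hoeffding. It also gives a deterministic hypothesis and selector, whereas those of \cite{KPSV26} are randomized. We have not tried to optimize constants.

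\subsection{Technical Overview}

\paragraph{The Obstacle.}
A TDS learner that rejects can tell $P$ from $Q$, so one would like to reweight the two distributions until it accepts. As observed in \cite{KPSV26}, the difficulty is that accuracy on a reweighted test distribution may say nothing about $Q$. We choose a reweighting that removes test mass only where we can afford to abstain.

\paragraph{A Guessing Game.}
Hide one test point among $k\approx 1/\eps$ training points. Given a weight function $w$, guess which one is the test point by picking a point with probability proportional to its weight. A wrong guess produces a pair: the training point that was picked and the test point that was missed. These are the examples we give to the TDS learner. After a right guess we give it the same training point in both roles.

If the TDS learner can tell the two members of a pair apart, then it tells us how to guess better. The logarithmic loss of the guess starts at $\ln(k+1)$ and is never negative, so the learner must accept in most rounds. When it accepts, its hypothesis is accurate on the test points that we miss.

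\paragraph{The Selector.}
We abstain on a point if it is heavier than each of $k$ fresh training points. By symmetry, this happens to a training point with probability at most $1/(k+1)$. A test point on which we do not abstain is missed with probability at least $1/2$, so the learner's guarantee covers it.

\subsection{Related Work}

\paragraph{Hybrid Arguments.}
The closest work is \cite{KPSV26}. From it we take the idea of turning a rejecting TDS learner into a single-sample distinguisher by a hybrid argument \cite{Yao82}. That step has precedents in learning by refutation \cite{Vad17,KL18}. We use a random hybrid as it comes, without checking whether it is a good one.

\paragraph{Boosting and Contrastive Estimation.}
Reweighting until no available test has an advantage is the method behind boosting \cite{FS97}, the hard-core lemma \cite{Imp95} and the regularity lemma of \cite{TTV09}. Our potential function is the ranking loss of noise-contrastive estimation \cite{JVSSW16,MC18}, also known as InfoNCE \cite{OLV18}. Stopping at a random round is standard in stochastic optimization \cite{GL13}, and the symmetry argument for our threshold is that of conformal prediction \cite{VGS05}. Our contribution is the observation that the gradient of this loss is the difference of two samplable distributions that are exactly suited to the reduction.

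\paragraph{PQ and TDS Learning.}
Confidence amplification by voting is proved for TDS learners in \cite{KSV24}; we use a version with abstentions. Recent work also gives PQ learners for specific training distributions \cite{CGKSV26}, and studies multiaccuracy as an error benchmark for agnostic TDS learning \cite{Sta26}. Those results concern different questions from the reduction studied here.

\section{Preliminaries}

\paragraph{Notation.}
Let $\calC$ be a class of functions $\calX\to\{\pm1\}$, and let $f\in\calC$ be the unknown target. For a distribution $D$ on $\calX$, we write $\bar D$ for the law of $(x,f(x))$ with $x\sim D$. A learner receives independent samples from $\bar P$ and from $Q$. Its guarantees must hold for all $f$, $P$ and $Q$.

\subsection{TDS and PQ Learning}

\begin{definition}[TDS Learning \cite{KSV24}]\label{def:tds}
An \emph{$(\eps,\delta)$-TDS learner} for $\calC$ either rejects, or accepts and returns $h:\calX\to\{\pm1\}$, subject to two conditions.
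\begin{enumerate}
\item[(a)] (\emph{soundness}) With probability at most $\delta$, it accepts and returns an $h$ with $\Pr_{x\sim Q}[h(x)\ne f(x)]>\eps$.
\item[(b)] (\emph{completeness}) If $Q=P$, it rejects with probability at most $\delta$.
\end{enumerate}
\end{definition}

\begin{definition}[PQ Learning \cite{GKKM20}]
The \emph{error} and the \emph{rejection rate} of a hypothesis $h:\calX\to\{\pm1\}$ with a selector $g:\calX\to\{0,1\}$ are, respectively,
\[
\Pr_{x\sim Q}[h(x)\neq f(x)\text{ and }g(x)=1]
\qquad\text{and}\qquad
\Pr_{x\sim P}[g(x)=0].
\]
A \emph{PQ learner} with error $\eps$, rejection rate $\eta$ and failure probability $\delta$ returns, with probability at least $1-\delta$, a pair $(h,g)$ with error at most $\eps$ and rejection rate at most $\eta$.
\end{definition}

Throughout, $\calA$ is an $(\eps,0.01)$-TDS learner with running time $T_\calA$ and total sample complexity $m$. We write $\calA(S,X;\rho)$ for its output on $m$ labeled examples $S$, a sequence $X$ of $m$ test points, and coins $\rho$. It ignores any examples it does not need. We stop it and count a rejection if it exceeds its time bound, so it is defined on all inputs.

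\section{Reducing PQ Learning to TDS Learning}

\subsection{Getting a Distinguisher for a Reweighted Pair}

Fix an integer $k\ge1$. A \emph{weight function} is a bounded function $w:\calX\to[1,\infty)$. Each one defines a sampler.

\begin{quote}
$\Pair(w)$: Draw $x_0\sim Q$ and $x_1,\dots,x_k\sim P$ independently. Pick $J\in\{0,\dots,k\}$ with probability proportional to $w(x_J)$. Return
\[
(u,v)=\begin{cases}(x_J,x_0)&\text{if }J\ne0,\\ (x_1,x_1)&\text{if }J=0.\end{cases}
\]
\end{quote}
Let $P_w$ and $Q_w$ be the laws of $u$ and $v$. Since $u$ is always a training point, we know its label. So one call to $\Pair(w)$ gives one sample from $\bar P_w$ or from $Q_w$, and we use a fresh call for each sample. For every $\phi:\calX\to\{0,1\}$, both cases of the definition give $\phi(v)-\phi(u)=\phi(x_0)-\phi(x_J)$. Hence the \emph{advantage} of $\phi$ satisfies
\begin{equation}\label{eq:adv}
\Delta_w(\phi):=\E_{v\sim Q_w}[\phi(v)]-\E_{u\sim P_w}[\phi(u)]=\E\big[\phi(x_0)-\phi(x_J)\big].
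\end{equation}

Let $r(w)$ be the probability that $\calA$ rejects when run on $\bar P_w$ and $Q_w$. We obtain a distinguisher by fixing all of the input to $\calA$ except for one test point.

\begin{quote}
$\Test(w)$: Draw a uniform $i\in\{1,\dots,m\}$. Independently draw $S\sim\bar P_w^{\,m}$, points $v_1,\dots,v_{i-1}\sim Q_w$, points $u_{i+1},\dots,u_m\sim P_w$, and coins $\rho$. Return the function
\[
\phi(x)=\ind\big\{\calA\big(S,(v_1,\dots,v_{i-1},x,u_{i+1},\dots,u_m);\rho\big)\text{ rejects}\big\}.
\]
\end{quote}

\begin{lemma}\label{lem:hybrid}
For every weight function $w$, we have $\E_{\phi\sim\Test(w)}[\Delta_w(\phi)]\ge (r(w)-0.01)/m$.
\end{lemma}

\begin{proof}
Let $H_i$ be the probability that $\calA$ rejects when $S\sim\bar P_w^{\,m}$, its first $i$ test points come from $Q_w$, and the rest come from $P_w$. Given $i$, the expectation of $\Delta_w(\phi)$ is $H_i-H_{i-1}$. Averaging over $i$ gives $(H_m-H_0)/m$. Finally, $H_m=r(w)$, and $H_0\le0.01$ by completeness.
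\end{proof}

\subsection{Updating the Weights to Obtain a PQ Learner}

We now state the theorem. The case $\eta=\eps$ is the main theorem of \cite{KPSV26}.

\begin{theorem}[PQ learning via TDS learning]\label{thm:main}
Let $\calA$ be an $(\eps,0.01)$-TDS learner for $\calC$ with running time $T_\calA$ and total sample complexity $m$, and let $\eta,\delta\in(0,1)$. Then $\calC$ has a PQ learner with error $600\eps$, rejection rate $\eta$ and failure probability $\delta$. It uses
\[
O\Big(\frac{m^3}{\eta}\log\frac2\eta\,\log\frac2\delta\Big)\text{ samples}
\qquad\text{and}\qquad
O\Big(\frac{m^5}{\eta}\log^2\frac2\eta\,\log\frac2\delta\Big)\text{ calls to }\calA,
\]
and runs in time $T_\calA\cdot\poly(m,1/\eta,\log(1/\delta))$.
\end{theorem}

The learner takes a vote among independent runs of Algorithm~\ref{alg:run}. Two features are worth recording first.

\begin{remark}
The output stores the functions $\phi_t$, and evaluating one of them is a single call to $\calA$. Their coins are fixed, so the final hypothesis and selector are deterministic.
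\end{remark}

\begin{remark}
Since $u\in\{x_1,\dots,x_k\}$, we have $P_w(E)\le kP(E)$ for every event $E$. So $\calA$ only needs to satisfy Definition~\ref{def:tds} for training distributions of density at most $k$ with respect to $P$. In particular, as in \cite{KPSV26}, it may rely on any property that holds almost surely under $P$, such as a margin.
\end{remark}

\begin{algorithm}[ht]
\caption{$\textsc{Reweight}(\calA,k)$}\label{alg:run}
\KwIn{The TDS learner $\calA$, an integer $k\ge1$, and sample access to $\bar P$ and $Q$}
\KwOut{A hypothesis $h$ and a selector $g$}
Set $\gamma=1/(100m)$, $T=\lceil 10^4m^2\ln(k+1)\rceil$ and $w_0\equiv1$, and draw a uniform $\tau\in\{0,\dots,T-1\}$\;
\For{$t=0,\dots,\tau-1$}{
  Draw $\phi_t\sim\Test(w_t)$ and set $w_{t+1}=w_t\cdot(1+\gamma\phi_t)$\;
}
Set $w=w_\tau$ and run $\calA$ on $\bar P_w$ and $Q_w$. Let $h$ be its hypothesis, or $h\equiv1$ if it rejects\label{line:final}\;
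Draw $z_1,\dots,z_k\sim P$ and set $g(x)=\ind\{w(x)\le\max_j w(z_j)\}$\label{line:select}\;
\Return $(h,g)$\;
\end{algorithm}

We first show that the reweighting makes $\calA$ accept.

\begin{lemma}\label{lem:accept}
The run of $\calA$ on Line~\ref{line:final} rejects with probability at most $0.03$.
\end{lemma}

\begin{proof}
With fresh $x_0,\dots,x_k$ and $J$ as in $\Pair(w)$, define
\[
\Phi(w)=\E\left[\ln\frac{w(x_0)+\dots+w(x_k)}{w(x_0)}\right].
\]
Then $\Phi\ge0$ and $\Phi(w_0)=\ln(k+1)$. Fix $\phi:\calX\to\{0,1\}$ and let $w'=w\cdot(1+\gamma\phi)$. Passing from $w$ to $w'$ multiplies the numerator by $1+\gamma\E_J[\phi(x_J)]$ and the denominator by $1+\gamma\phi(x_0)$. Since $s-s^2\le\ln(1+s)\le s$ for $s\ge0$, identity \eqref{eq:adv} gives
\[
\Phi(w')-\Phi(w)\le\gamma\E\big[\phi(x_J)-\phi(x_0)\big]+\gamma^2=-\gamma\Delta_w(\phi)+\gamma^2 .
\]
Imagine the loop continued for all $T$ rounds, independently of $\tau$. By Lemma~\ref{lem:hybrid} and the choice of $\gamma$,
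\[
\E\big[\Phi(w_{t})-\Phi(w_{t+1})\,\big|\,w_t\big]\ge\gamma\,\frac{r(w_t)-0.01}{m}-\gamma^2=\frac{r(w_t)-0.02}{100m^2}.
\]
The total decrease of $\Phi$ is at most $\ln(k+1)$. Taking expectations and averaging over $t=0,\dots,T-1$, we get
\[
\E[r(w_\tau)]\le0.02+\frac{100m^2\ln(k+1)}{T}\le0.03.\qedhere
\]
\end{proof}

Next we show that accuracy on $Q_w$ is enough, whatever the weights are.

\begin{lemma}\label{lem:select}
Fix a weight function $w$ and a hypothesis $h$, and draw $g$ as on Line~\ref{line:select}. Then the expected rejection rate of $(h,g)$ is at most $1/(k+1)$, and its expected error is at most $2\Pr_{v\sim Q_w}[h(v)\ne f(v)]$.
\end{lemma}

\begin{proof}
If $x\sim P$, then $x,z_1,\dots,z_k$ are i.i.d., and at most one of them is strictly heavier than all the others. By symmetry, $g(x)=0$ with probability at most $1/(k+1)$.

For the error, draw $x_0\sim Q$ and run $\Pair(w)$ on the points $x_0,z_1,\dots,z_k$. If $g(x_0)=1$, then $x_0$ carries at most half of the total weight. In that case $J\neq0$, and hence $v=x_0$, with conditional probability at least $1/2$. Therefore
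\[
\Pr[h(v)\ne f(v)]\ge\tfrac12\Pr[h(x_0)\ne f(x_0)\text{ and }g(x_0)=1].\qedhere
\]
\end{proof}

It remains to raise the success probability to $1-\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil300/\eta\rceil$. Call a run of Algorithm~\ref{alg:run} \emph{good} if its output has error at most $100\eps$ and rejection rate at most $\eta/6$. By Lemma~\ref{lem:accept} and soundness, $\Pr_{v\sim Q_w}[h(v)\ne f(v)]\le\eps$ except with probability $0.04$. Given such $w$ and $h$, Lemma~\ref{lem:select} and Markov's inequality show that each of the two requirements fails with probability at most $0.02$. So a run is bad with probability at most $0.08<1/12$.

Make $R=\lceil72\ln(1/\delta)\rceil$ independent runs. By Hoeffding's inequality, at most $R/6$ of them are bad, except with probability $e^{-2R/12^2}\le\delta$. Assume that this holds.

On a point $x$, a run with output $(h,g)$ votes $h(x)$ if $g(x)=1$, and votes to abstain otherwise. Our learner follows the most popular of the three options, breaking ties in a fixed order. (Where it abstains, its hypothesis is $1$.) The winner has at least $R/3$ votes, of which at least $R/6$ come from good runs. So wherever our learner errs, at least $R/6$ good runs err, and wherever it abstains, at least $R/6$ good runs abstain. By Markov's inequality, its error is at most $6\cdot100\eps$ and its rejection rate is at most $6\cdot\eta/6$.

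As for the cost, a run calls $\Pair$ at most $2mT$ times. Each call draws $k+1$ samples and computes their weights, and each weight takes at most $T$ calls to $\calA$. Line~\ref{line:select} costs no more than one call to $\Pair$. In total we use $O(RmkT)$ samples and $O(RmkT^2)$ calls to $\calA$, which are the stated bounds. The weights are rationals of $O(T\log(2m))$ bits, so the remaining work is polynomial.
\end{proof}

\section*{Discussion}

Like the reduction of \cite{KPSV26}, ours changes the training distribution. It therefore does not answer their question of whether PQ and TDS learning are equivalent for a single fixed training distribution $P$. It does show that a TDS learner for all distributions of density $O(1/\eta)$ with respect to $P$ is enough to PQ learn under $P$ with rejection rate $\eta$.

\begin{thebibliography}{BBCKPV10}\small

\bibitem[BBCKPV10]{BBCKPV10} S.~Ben-David, J.~Blitzer, K.~Crammer, A.~Kulesza, F.~Pereira and J.~W.~Vaughan. A theory of learning from different domains. \emph{Machine Learning}, 79, 2010.

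\bibitem[CGKSV26]{CGKSV26} G.~Chandrasekaran, G.~Gkrinias, A.~R.~Klivans, K.~Stavropoulos and A.~Vasilyan. Iterative Chow filtering for learning with distribution shift. arXiv:2605.17251, 2026.

\bibitem[FS97]{FS97} Y.~Freund and R.~E.~Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{J.~Comput.\ Syst.\ Sci.}, 55, 1997.

\bibitem[GKKM20]{GKKM20} S.~Goldwasser, A.~T.~Kalai, Y.~T.~Kalai and O.~Montasser. Beyond perturbations: Learning guarantees with arbitrary adversarial test examples. \emph{NeurIPS}, 2020.

\bibitem[GL13]{GL13} S.~Ghadimi and G.~Lan. Stochastic first- and zeroth-order methods for nonconvex stochastic programming. \emph{SIAM J.~Optim.}, 23, 2013.

\bibitem[Imp95]{Imp95} R.~Impagliazzo. Hard-core distributions for somewhat hard problems. \emph{FOCS}, 1995.

\bibitem[JVSSW16]{JVSSW16} R.~Jozefowicz, O.~Vinyals, M.~Schuster, N.~Shazeer and Y.~Wu. Exploring the limits of language modeling. arXiv:1602.02410, 2016.

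\bibitem[KK21]{KK21} A.~T.~Kalai and V.~Kanade. Efficient learning with arbitrary covariate shift. \emph{ALT}, 2021.

\bibitem[KL18]{KL18} P.~K.~Kothari and R.~Livni. Improper learning by refuting. \emph{ITCS}, 2018.

\bibitem[KPSV26]{KPSV26} A.~R.~Klivans, S.~Patel, K.~Stavropoulos and A.~Vasilyan. Equivalence of coarse and fine-grained models for learning with distribution shift. arXiv:2605.07005, 2026.

\bibitem[KSV24]{KSV24} A.~R.~Klivans, K.~Stavropoulos and A.~Vasilyan. Testable learning with distribution shift. \emph{COLT}, 2024.

\bibitem[LS05]{LS05} P.~M.~Long and R.~A.~Servedio. Martingale boosting. \emph{COLT}, 2005.

\bibitem[MC18]{MC18} Z.~Ma and M.~Collins. Noise contrastive estimation and negative sampling for conditional models: Consistency and statistical efficiency. \emph{EMNLP}, 2018.

\bibitem[OLV18]{OLV18} A.~van den Oord, Y.~Li and O.~Vinyals. Representation learning with contrastive predictive coding. arXiv:1807.03748, 2018.

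\bibitem[Sta26]{Sta26} K.~Stavropoulos. Multiaccuracy as an error benchmark for learning with distribution shift. arXiv:2611.19701, 2026.

\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. \emph{CCC}, 2009.

\bibitem[Vad17]{Vad17} S.~Vadhan. On learning vs.\ refutation. \emph{COLT}, 2017.

\bibitem[VGS05]{VGS05} V.~Vovk, A.~Gammerman and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.

\bibitem[Yao82]{Yao82} A.~C.~Yao. Theory and applications of trapdoor functions. \emph{FOCS}, 1982.

\end{thebibliography}

\appendix
\section{The Agnostic Setting}

The reduction is extended to arbitrary labels in \cite{KPSV26} by adding a fourth kind of leaf. Our algorithm needs no change.

Let $\bar P$ and $\bar Q$ now be arbitrary distributions on $\calX\times\{\pm1\}$ with marginals $P$ and $Q$. The labels of $\bar Q$ are hidden from the learner. Write $\err(h,\bar D)=\Pr_{(x,y)\sim\bar D}[h(x)\ne y]$ and
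\[
\lambda=\lambda(\bar P,\bar Q)=\inf_{f\in\calC}\big(\err(f,\bar P)+\err(f,\bar Q)\big).
\]
An \emph{agnostic} $(\eps,\delta)$-TDS learner satisfies Definition~\ref{def:tds} with the bad event in (a) replaced by $\err(h,\bar Q)>B\lambda+\eps$, for a constant $B$. The error of a pair $(h,g)$ is now $\Pr_{(x,y)\sim\bar Q}[h(x)\ne y\text{ and }g(x)=1]$.

\begin{theorem}
If $\calA$ is an agnostic $(\eps,0.01)$-TDS learner, then the learner of Theorem~\ref{thm:main} has error $O(\lambda/\eta+\eps)$, rejection rate $\eta$ and failure probability $\delta$, at the same cost.
\end{theorem}

\begin{proof}
Let every point in $\Pair(w)$ carry its label, and let $\bar P_w$ and $\bar Q_w$ be the laws of the labeled points $u$ and $v$. The sampler never reads the label of $x_0$. Since $u\in\{x_1,\dots,x_k\}$ and $v\in\{x_0,x_1\}$, a union bound gives, for every $f\in\calC$,
\[
\err(f,\bar P_w)\le k\err(f,\bar P)
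\qquad\text{and}\qquad
\err(f,\bar Q_w)\le\err(f,\bar Q)+\err(f,\bar P).
\]
Hence $\lambda(\bar P_w,\bar Q_w)\le(k+1)\lambda$ for every $w$. So soundness holds on Line~\ref{line:final} with $\eps'=B(k+1)\lambda+\eps$ in place of $\eps$. Lemmas~\ref{lem:hybrid} and~\ref{lem:accept} use only completeness. Lemma~\ref{lem:select} and the vote hold as written, with each point's label in place of the value of $f$. The error is therefore at most $600\eps'=O(\lambda/\eta+\eps)$.
\end{proof}

\end{document}
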